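\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial_t^{\alpha}}
\newcommand{\da}{d_t^{\alpha}}
\newcommand{\dn}{\partial_{\nu_A}}
\newcommand{\Y}{\mathcal{Y}_{\alpha}}

\title{A short proof of the comparison principles for time-fractional
diffusion equations with Robin boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Luchko and Yamamoto proved that a linear time-fractional diffusion equation
with a homogeneous Neumann or Robin condition has a non-negative solution in
the fractional Sobolev class whenever its data are non-negative. We derive this
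theorem from Green's formula and one inequality for functions of a single
variable. The inequality follows from an integration by parts and the
Cauchy--Schwarz inequality. The proof needs no regularity theory, no
regularization of the kernel, no fractional chain rule and no Gronwall lemma.
It applies to supersolutions, and so it also shows that the solution is
monotone in the Robin coefficient whatever the sign of the zeroth-order
coefficient, as Luchko and Yamamoto conjectured.
\end{abstract}

\section{Introduction}

This note concerns the sign of solutions to the time-fractional diffusion
equation
\begin{equation}\label{eq}
\pa(u-a)=\sum_{i,j=1}^d\partial_i(a_{ij}(x)\partial_ju)
+\sum_{j=1}^d b_j(x,t)\partial_ju+c(x,t)u+F(x,t)
\end{equation}
in $Q:=\Omega\times(0,T)$. Here $0<\alpha<1$, the fractional derivative $\pa$
is the one recalled in Section~\ref{s2}, $a=a(x)$ is the initial value, and
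$\Omega\subset\R^d$, $d\ge1$, is a bounded smooth domain with outward unit
normal $\nu$. On $\Sigma:=\partial\Omega\times(0,T)$ we impose the Robin
condition
\begin{equation}\label{bc}
\dn u+\sigma(x)u=0,\qquad
\dn u:=\sum_{i,j=1}^d a_{ij}\,\nu_i\,\partial_ju,
\end{equation}
which is the Neumann condition when $\sigma=0$. Functions take real values, and
inequalities between them are meant almost everywhere. Our standing hypotheses
are
\begin{equation}\label{hyp}
\left\{\begin{array}{l}
a_{ij}=a_{ji}\in C^1(\overline\Omega),\qquad b_j,\,c\in L^\infty(Q),\qquad
0\le\sigma\in L^\infty(\partial\Omega),\\[3pt]
\sum_{i,j=1}^d a_{ij}(x)\xi_i\xi_j\ge\kappa|\xi|^2\quad
\mbox{for some $\kappa>0$ and all $x\in\Omega$, $\xi\in\R^d$.}
\end{array}\right.
\end{equation}
They are weaker than those of \cite{LY}, where $d\le3$ and $b_j$, $c$, $\sigma$
have additional smoothness.

For $\alpha=1$, it is classical that $a\ge0$ and $F\ge0$ imply $u\ge0$. One
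multiplies the equation by the negative part of $u$ and absorbs the lower-order
terms with an exponential weight; see \cite{ADO} for an abstract version of the
result. Our aim is to show that the fractional case is hardly longer.

For $0<\alpha<1$ and the Dirichlet condition, maximum principles were obtained
in \cite{Lu,LY17}, among other works. The implication above for the problem
\eqref{eq}--\eqref{bc} is the main result of Luchko and Yamamoto
\cite[Theorem~2]{LY}. They first prove it for classical solutions, using a
barrier function constructed by Schauder theory. Then they show that smooth
data give classical solutions, approximate general data, and remove a sign
condition on $c$ by an iteration.

Two shorter approaches to such statements are known. Kopteva \cite{Ko} combines
the Marchaud form of the derivative with an exponential weight and argues at a
maximum of the weighted solution. She allows Robin conditions and any sign of
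$c$. However, her solutions must belong to $C([0,T];L^\infty(\Omega))$ and be
Lipschitz in time away from $t=0$, so a regularity theorem and an approximation
of the data are still needed to reach the class of \cite{LY}. The energy method
of Zacher \cite{Za}, see also \cite{JL,VZ17} and the recent paper \cite{Ig},
treats weak solutions directly. It replaces the kernel by its Yosida
approximations, whose positivity and monotonicity come from the theory of
completely positive kernels or of the Mittag-Leffler function. It then derives
a regularized equation, tests it with a truncation of $u$, applies a convexity
inequality for the regularized derivative, and passes to the limit. For general
$b_j$ and $c$, a Volterra inequality remains, to be resolved by a Gronwall-type
lemma.

From the energy method we keep only the test function and the usual estimate of
the elliptic term. All its other steps are replaced by Lemma~\ref{key}. The
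idea is that $\pa$ is a superposition, with positive weights, of the operators
``identity minus delay by $s$''. A delay preserves order, and it has norm at
most $e^{-\lambda s}$ in $L^2$ with the weight $e^{-2\lambda t}$. This settles
the sign of the time-fractional term and absorbs the lower-order terms in a
single step.

The ingredients have a history, and our contribution is the way they are
combined. Formula \eqref{mar} is Marchaud's \cite{SKM}. It underlies the
extremum principle of \cite{Lu}, and it is used with the solution extended by
its initial value in \cite{ACV}. Its use with an exponential weight, including
the constant $\lambda^\alpha$, is taken from \cite{Ko}, and Lemma~\ref{key} can
be viewed as an $L^2$ counterpart of \cite[Lemma~2.1]{Ko}. The coercivity of
$\pa$ in exponentially weighted $L^2$ spaces, without negative parts, is known
from \cite{PTW}. A Cauchy--Schwarz step like ours, in the spatial variable,
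occurs in \cite{VZ15}; see also \cite[Section~2.2]{Ig}.

Section~\ref{s2} fixes the notion of solution. Section~\ref{s3} contains the
key lemma. In Section~\ref{s4}, we deduce the non-negativity theorem and the
comparison principles with respect to the data and to the coefficients $c$ and
$\sigma$. No lemma or theorem of \cite{LY} is used in the proofs.

\section{Formulation of the problem}\label{s2}

For $\beta>0$, let
$(J^\beta g)(t):=\frac1{\Gamma(\beta)}\int_0^t s^{\beta-1}g(t-s)\,ds$. This
operator is bounded on $L^2(0,T)$ by Young's inequality, and
$J^{1-\alpha}J^\alpha=J^1$. In particular, $J^\alpha$ is injective. As in
\cite{KRY,LY}, we put
\[
H_\alpha(0,T):=J^\alpha L^2(0,T),\qquad \pa:=(J^\alpha)^{-1}
\quad\mbox{on }H_\alpha(0,T),
\]
and we write $\da v:=J^{1-\alpha}v'$ for the classical Caputo derivative of
$v\in C^1[0,T]$. For each $v\in H_\alpha(0,T)$, there are $v_n\in C^1[0,T]$
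with
\begin{equation}\label{dense}
v_n(0)=0,\qquad v_n\to v\quad\mbox{and}\quad \da v_n\to\pa v
\quad\mbox{in }L^2(0,T).
\end{equation}
Indeed, take $g_n\in C_0^\infty(0,T)$ converging to $\pa v$ in $L^2(0,T)$ and
set $v_n:=J^\alpha g_n$. Then $v_n'=J^\alpha g_n'$ is continuous and
$\da v_n=J^1g_n'=g_n$.

With $b:=(b_1,\dots,b_d)$ and
$Au:=-\sum_{i,j}\partial_i(a_{ij}\partial_ju)-b\cdot\nabla u-cu$, the problem
\eqref{eq}--\eqref{bc} reads
\begin{equation}\label{ibvp}
\pa(u-a)+Au=F\quad\mbox{in }Q,\qquad \dn u+\sigma u=0\quad\mbox{on }\Sigma.
\end{equation}
For $a\in L^2(\Omega)$ and $F\in L^2(Q)$, its solutions are sought in the class
used in \cite{LY},
\[
\Y(a):=\{u\in L^2(0,T;H^2(\Omega));\ u-a\in H_\alpha(0,T;L^2(\Omega))\}.
\]
The last inclusion means that $u-a=J^\alpha g$ with $g=\pa(u-a)\in L^2(Q)$. By
Fubini's theorem, for almost every $x$ the function $u(x,\cdot)-a(x)$ belongs
to $H_\alpha(0,T)$ and has the fractional derivative $g(x,\cdot)$. Existence of
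a solution for $a\in H^1(\Omega)$ and smoother coefficients is a separate
result \cite[Theorem~1]{LY}. We do not need it, because our statements hold for
every solution in $\Y(a)$.

Let $v^-:=\max\{-v,0\}$. We use two textbook facts about Sobolev spaces (see,
e.g., \cite[Lemma~7.6]{GT} and \cite[Section~1.5]{Gr}).
\begin{itemize}
\item[(S1)] If $v\in H^1(\Omega)$, then $v^-\in H^1(\Omega)$,
$\nabla v^-=-\mathbf 1_{\{v<0\}}\nabla v$, and the trace of $v^-$ is the
negative part of the trace of $v$.
\item[(S2)] (Green's formula.) If $v\in H^2(\Omega)$ and $w\in H^1(\Omega)$,
then
\[
-\int_\Omega\sum_{i,j}\partial_i(a_{ij}\partial_jv)\,w\,dx
=\int_\Omega\sum_{i,j}a_{ij}\,\partial_jv\,\partial_iw\,dx
-\int_{\partial\Omega}(\dn v)\,w\,dS.
\]
\end{itemize}

\section{Key lemma}\label{s3}

For $\lambda>0$, we equip $L^2(0,T)$ with the scalar product
$\langle f,g\rangle_\lambda:=\int_0^Te^{-2\lambda t}f(t)g(t)\,dt$. The
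corresponding norm $\|\cdot\|_\lambda$ is equivalent to the usual one.

\begin{lemma}\label{key}
Let $a\ge0$ be a number and let $y-a\in H_\alpha(0,T)$. Then, for every
$\lambda>0$,
\begin{equation}\label{ineq}
\langle\pa(y-a),\,y^-\rangle_\lambda\le-\lambda^\alpha\|y^-\|_\lambda^2 .
\end{equation}
\end{lemma}

\begin{proof}
The map $y\mapsto y^-$ is continuous on $L^2(0,T)$. By \eqref{dense}, it is
therefore enough to prove \eqref{ineq}, with $\da y$ in place of $\pa(y-a)$,
for $y\in C^1[0,T]$ with $y(0)=a$.

Set $y(t):=a$ for $t<0$, and let $y_s(t):=y(t-s)$ for $s>0$. Since
$|y-y_s|\le C\min\{s,1\}$ on $[0,T]$, we can integrate by parts without
boundary terms:
\begin{equation}\label{mar}
\Gamma(1-\alpha)\,\da y(t)=\int_0^\infty s^{-\alpha}y'(t-s)\,ds
=\alpha\int_0^\infty\bigl(y(t)-y_s(t)\bigr)\frac{ds}{s^{1+\alpha}}.
\end{equation}
As $a\ge0$, the function $y_s^-$ vanishes for $t<s$, and the substitution
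$t\mapsto t+s$ gives $\|y_s^-\|_\lambda\le e^{-\lambda s}\|y^-\|_\lambda$.
Using $yy^-=-(y^-)^2$, $-y_s\le y_s^-$ and the Cauchy--Schwarz inequality, we
get
\[
\langle y-y_s,\,y^-\rangle_\lambda
\le-\|y^-\|_\lambda^2+\langle y_s^-,y^-\rangle_\lambda
\le-(1-e^{-\lambda s})\,\|y^-\|_\lambda^2 .
\]
Integrate this against $\alpha s^{-1-\alpha}ds$ over $(0,\infty)$. By
\eqref{mar} and Fubini's theorem, which the bound on $|y-y_s|$ justifies, the
left-hand side becomes $\Gamma(1-\alpha)\langle\da y,y^-\rangle_\lambda$. On
the right-hand side we have
\[
\alpha\int_0^\infty(1-e^{-\lambda s})\frac{ds}{s^{1+\alpha}}
=\lambda\int_0^\infty e^{-\lambda s}s^{-\alpha}\,ds
=\Gamma(1-\alpha)\,\lambda^\alpha .
\]
This proves \eqref{ineq}.
\end{proof}

The smooth functions in this proof do not have to solve any equation. This is
why the regularity of solutions plays no role below.

\section{Comparison principles}\label{s4}

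The following theorem contains \cite[Theorem~2]{LY}.

\begin{theorem}\label{main}
Assume \eqref{hyp}. Let $0\le a\in L^2(\Omega)$, and let $u\in\Y(a)$ satisfy
\begin{equation}\label{super}
\pa(u-a)+Au\ge0\quad\mbox{in }Q,\qquad \dn u+\sigma u\ge0\quad\mbox{on }\Sigma.
\end{equation}
Then $u\ge0$ in $Q$. In particular, if $a\ge0$ and $F\ge0$, then every solution
$u\in\Y(a)$ of \eqref{ibvp} is non-negative.
\end{theorem}

We record two immediate consequences before giving the proof. The first is
\cite[Corollary~1]{LY}.

\begin{corollary}
For $k=1,2$, let $u_k\in\Y(a_k)$ solve \eqref{ibvp} with the data $a_k$, $F_k$.
If $a_1\ge a_2$ and $F_1\ge F_2$, then $u_1\ge u_2$ in $Q$. In particular,
\eqref{ibvp} has at most one solution in $\Y(a)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to $u_1-u_2\in\Y(a_1-a_2)$.
\end{proof}

\begin{example}
Let $c\le0$, $F=0$ and $0\le a\le m$ with a constant $m$. Then a solution $u$
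of \eqref{ibvp} satisfies $0\le u\le m$. For the upper bound, apply
Theorem~\ref{main} to $m-u\in\Y(m-a)$. The two left-hand sides in \eqref{super}
are then $-cm\ge0$ and $\sigma m\ge0$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $w:=u^-$, and let $\|\cdot\|$ be the norm of $L^2(\Omega)$. For almost
every $t$, we have $u(\cdot,t)\in H^2(\Omega)$, and (S1) and \eqref{super} give
$-(\dn u)w\le\sigma uw=-\sigma w^2\le0$ on $\partial\Omega$. Hence, by (S1),
(S2) and \eqref{hyp},
\begin{align}
\int_\Omega(Au)\,w\,dx
&\le\int_\Omega\Bigl(-\sum_{i,j}a_{ij}\,\partial_jw\,\partial_iw
+w\,b\cdot\nabla w+cw^2\Bigr)dx\notag\\
&\le\int_\Omega\bigl(-\kappa|\nabla w|^2+|b|\,w\,|\nabla w|+cw^2\bigr)dx
\le M\|w\|^2,\label{space}
\end{align}
where $M:=\frac1{4\kappa}\|b\|_{L^\infty(Q)}^2+\|c\|_{L^\infty(Q)}$.

Now multiply the first inequality in \eqref{super} by $e^{-2\lambda t}w\ge0$
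and integrate over $Q$. Estimate the first term by Lemma~\ref{key}, applied to
$y=u(x,\cdot)$ for almost every $x$, and the second term by \eqref{space}. The
result is
\[
0\le\int_Qe^{-2\lambda t}\bigl(\pa(u-a)+Au\bigr)w\,dx\,dt
\le(M-\lambda^\alpha)\int_0^Te^{-2\lambda t}\|w(\cdot,t)\|^2\,dt .
\]
Choosing $\lambda$ with $\lambda^\alpha>M$, we obtain $w=0$, that is, $u\ge0$.
\end{proof}

The data are never approximated in this proof, so $a$ need not vanish on the
boundary. By contrast, the approximation of $a$ by functions from
$C_0^\infty(\Omega)$ in the norm of $H^1(\Omega)$, used in the second part of
the proof in \cite{LY}, is available only for $a\in H_0^1(\Omega)$.

We turn to the dependence of the solution on the coefficients.

\begin{theorem}\label{coef}
Let $0\le a\in L^2(\Omega)$ and $0\le F\in L^2(Q)$. For $k=1,2$, let
$u_k\in\Y(a)$ solve \eqref{ibvp} with $c=c_k$ and $\sigma=\sigma_k$, the
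hypotheses \eqref{hyp} being satisfied in both cases. If $c_1\ge c_2$ in $Q$
and $\sigma_1\le\sigma_2$ on $\partial\Omega$, then $u_1\ge u_2\ge0$ in $Q$.
\end{theorem}

\begin{proof}
Theorem~\ref{main} gives $u_2\ge0$ in $Q$, and hence on $\Sigma$ by (S1). Let
$A_1$ be the operator $A$ with $c=c_1$. The difference $v:=u_1-u_2\in\Y(0)$
satisfies
\[
\pa v+A_1v=(c_1-c_2)u_2\ge0\quad\mbox{in }Q,\qquad
\dn v+\sigma_1v=(\sigma_2-\sigma_1)u_2\ge0\quad\mbox{on }\Sigma.
\]
A second application of Theorem~\ref{main} yields $v\ge0$.
\end{proof}

Theorem~\ref{coef} contains both parts of \cite[Theorem~3]{LY}. There,
monotonicity in $\sigma$ is proved under the extra assumptions $c<0$ and
$\sigma_1\ge\sigma_0>0$, and it is conjectured that the sign of $c$ is
irrelevant. Theorem~\ref{coef} confirms this and dispenses with $\sigma_0$ as
well. For solutions with the regularity required in \cite{Ko}, the same
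conclusion can be drawn from Section~4.1 of that paper. No existence theory for
non-homogeneous Robin conditions is needed, since $v$ is the difference of two
given solutions.

\end{document}
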